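# Exact renormalization cycles of the lowest Frenkel-Kontorova phonon and the one to two-hole transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest phonon of the pinned golden-mean Frenkel-Kontorova chain is analysed rigorously. For a hyperbolic cantorus with one hole, the decimation functions converge to a cycle of period six, which we give in closed form. The cycle depends on one real number $R$, a series over the gaps. The phonon is critical, and its hull is a series of step functions exactly when $R=0$. In the two-harmonic model at large coupling we prove that a second hole opens at a single parameter value. There the phonon is square summable and decays as a stretched exponential with exponent $\ln(1+2/\sqrt3)/(3\ln\gamma)=0.5317\ldots$, where $\gamma$ is the golden mean. As this value is approached, $R$ oscillates with unbounded amplitude. Infinitely many degeneracy points therefore accumulate at the hole transition.

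## I. Introduction

A pinned incommensurate ground state of the Frenkel-Kontorova (FK) model lies on a cantorus of an area-preserving map [3]. Its small vibrations see a quasiperiodic potential with infinitely many jumps. They are therefore covered neither by the theory of smooth quasiperiodic potentials nor by that of the Fibonacci Hamiltonian.

Ketoja and Satija [1] found numerically that the lowest phonon stays critical in the pinned phase and is described by a line of renormalization six-cycles. At isolated "degeneracy points" the cycle collapses to a fixed point and the phonon hull becomes a staircase. They later related these points to a dimer resonance in a truncated large-coupling expansion [2].

In a model with two harmonics, Baesens and MacKay [4] showed from the anti-integrable limit that the number of holes must change, and studied the transition numerically. At that transition, ref. [1] observed one diverging member of the cycle and a phonon whose decay is between a power and an exponential. The crossings of the branches nearby were left unexplained. We know of no proof of these observations. Cantor sets with zero Lyapunov exponent have recently been constructed for specially designed $C^1$ twist maps [5], but these do not include the trigonometric models.

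This paper contains three results.

1. The line of cycles exists and has a closed form. The degeneracy points are the zeros of an explicit series (Theorem 1).
2. At large coupling the hole transition is unique and has exactly computable exponents (Theorem 2).
3. The whole line of cycles is traversed infinitely often on the way to the transition (Theorem 3). In particular there are infinitely many degeneracy points in a region where none were reported.

Several tools are borrowed. Bond decimation and its linearization go back to MacKay and to Catarino and MacKay [6]. The hierarchy of nearly force-free particles appears in [7]. We use the Fibonacci trace map [8], Sütő's escape argument [9] and the curve of period-two points of that map [10]. Linear recursions for the logarithms of scales are familiar from circle maps with a flat interval [11].

Sections II and III set up the notation and the decimation. The three theorems occupy Sections IV–VI, and Section VII discusses their scope. The appendix contains the estimates near the anti-integrable limit.

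## II. Generalities

The energy is $\sum_i[\frac12(x_{i+1}-x_i)^2+V(x_i)]$, with $V$ even, $C^3$ and of period one. The mean spacing is $\sigma=\gamma^{-2}$, and $F_0=0,\ F_1=1,\dots$ are the Fibonacci numbers.

The ground states are $x_i=g(\theta_i)$ with $\theta_i=i\sigma+\phi$. The hull function $g$ is nondecreasing, satisfies $g(\theta+1)=g(\theta)+1$, and is unique up to a shift of $\theta$ [3]. At jumps one takes the same one-sided limit along the whole orbit. By uniqueness we may choose $g$ odd. A *hole* is an orbit of jumps of $g$. We use the *symmetric orbit* $x_i=g(\frac12+i\sigma)$ and the *edge orbit* $x_i^+=g(i\sigma+0)$.

The following condition describes a cantorus with a single hole.

**(G)** $|g(\theta)-g(\theta')|\le Ce^{-cN}$ whenever no point $n\sigma \pmod 1$ with $|n|\le N$ lies between $\theta$ and $\theta'$.

Every uniformly hyperbolic cantorus whose only hole passes through $x=0$ satisfies (G), since its gaps shrink exponentially and it has measure zero [12]. In Section V we verify (G) directly.

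The phonon operator is
$$(H\psi)_i=U_i\psi_i-\psi_{i+1}-\psi_{i-1},\qquad U_i=2+V''(x_i).$$
The bottom of its spectrum, $E_{\min}\ge0$, is independent of $\phi$. We work at $E=E_{\min}$ unless stated otherwise.

Let $y(i,l)$ be the determinant of $H-E$ on the sites strictly between $i$ and $l$, with $y(i,i+1)=1$ and $y(i,i)=0$. It is positive for $l>i$, and
$$y(i,l)\,y(i+1,l+1)=1+y(i,l+1)\,y(i+1,l).\tag{1}$$
Put $p_i=(\psi_{i+1}-\psi_{i-1})/2$. The matrix $T(i,l)\in SL(2,\mathbb R)$ carries $(\psi_i,p_i)$ to $(\psi_l,p_l)$. It has $T_{12}=y(i,l)$ and
$$T_{11}=\tfrac12(U_i-E)\,y(i,l)-y(i+1,l),\qquad T_{22}=\tfrac12(U_l-E)\,y(i,l)-y(i,l-1).\tag{2}$$
Positivity and (1) give $\|T(i,l)\|\le Cy(i,l)$.

The decimation functions of [1] are defined by requiring $f_n\psi(F_{n+1})=\psi(F_n)+e_n\psi(0)$ for all solutions. Hence
$$f_n=y(0,F_n)/y(0,F_{n+1}).$$

## III. Phonon decimation

Write $t=\{\theta\}-\frac12$. Call a bond $L$ if it takes $t$ to $t+\sigma$, and $S$ if it takes $t$ to $t+\sigma-1$. A site lies between two $L$ bonds exactly when $|t|<\gamma^{-3}/2$.

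The first return to this interval is $t\mapsto t-\gamma^{-5}$ along $LSLSL$, or $t\mapsto t+\gamma^{-4}$ along $LSL$. In the variable $-\gamma^3t$ this is the original map. So the sites with $|t|<\gamma^{-3j}/2$, said to be of *level* $j$, are joined by bonds $L_j$ and $S_j$ with
$$L_{j+1}=L_jS_jL_jS_jL_j,\qquad S_{j+1}=L_jS_jL_j .$$
The lengths of $L_j$ and $S_j$ are $F_{3j+2}$ and $F_{3j+1}$.

On the symmetric orbit, site 0 has every level and is followed by $L_j$ for every $j$.

On the edge orbit, site 0 lies between $S$ and $L$, and site 1 is the opposite edge of level 1. The word $L_{j+1}S_{j+1}$ has $S_jL_j$ at its centre, and $S_{j+1}L_{j+1}$ has $L_jS_j$. By induction, the sites $\pm F_{3j+3}/2$ of the edge orbit are joined by $S_jL_j$ for even $j$ and by $L_jS_j$ for odd $j$. Outside this central pair the two halves of the bond sequence are mirror images.

**Lemma 1.** *Under (G), $\ln\|T(i,i+N)\|=o(N)$ uniformly in $i$ and $\phi$.*

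*Proof.* We adapt the argument of [13] for locally constant cocycles. The bond sequences form a strictly ergodic subshift, on which $U$ is continuous. Let $\ell$ be the Lyapunov exponent at $E_{\min}$. Furman's theorem [14] gives $\ln\|T(0,N)\|\le\ell N+o(N)$ uniformly.

By (G) there is a $K$ such that, for large $N$, two phases with the same bonds on $[-KN,KN]$ have matrices $T(0,N)$ within distance 1. The phases sharing a given set of such bonds form an arc of length comparable to $1/(KN)$. For small $\delta$ the first $\delta N$ images of this arc are disjoint, so their total measure is bounded below independently of $N$.

Since $N^{-1}\ln\|T(0,N)\|\to\ell$ in measure, for large $N$ one of these images contains a phase with $\ln\|T(0,N)\|\ge(\ell-\delta)N$. Shifting back costs at most $C\delta N$. Hence $N^{-1}\ln\|T(0,N)\|\to\ell$ uniformly.

For a continuous potential over a strictly ergodic system, uniform convergence to a positive limit places the energy outside the spectrum [15]. Thus $\ell=0$. ∎

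By (1), we also have $y(i,i+N)\ge e^{-o(N)}$. We write $\approx$ for equality up to an error $O(\exp(-c\gamma^{3j}))$, where $c>0$ may change. Such errors absorb the subexponential factors of Lemma 1.

Every bond of level $j$ is flanked by $L_{j-1}$ on both sides. By (G), any two level-$j$ bonds of the same type therefore have transfer matrices that are $\approx$ equal. Let $A_j$ and $B_j$ be the matrices of the bonds $L_j$ and $S_j$ that run from some $t$ to $-t$. Their potentials are palindromes, so
$$A_j=\begin{pmatrix}\xi_A&y_A\\q_A&\xi_A\end{pmatrix},\qquad B_j=\begin{pmatrix}\xi_B&y_B\\q_B&\xi_B\end{pmatrix}.$$
With $\tau=\frac12\operatorname{tr}A_jB_j$, the Cayley–Hamilton theorem gives
$$B_{j+1}\approx A_jB_jA_j=2\tau A_j-B_j^{-1},\qquad A_{j+1}\approx 2\tau B_{j+1}-A_j.\tag{3}$$

## IV. Renormalization bifurcation diagram

On the edge orbit define
$$R=\sum_{n\ge1}\big[V''(x^+_n)-V''(x^+_{-n})\big]\,y(-n,n).\tag{4}$$
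The bracket is the jump of $V''$ across the $n$th gap. Under (G) the series converges exponentially, by Lemma 1.

Put $s(z)=\sqrt{z^2+3z+1}$. The function $(1-1/z)s(z)$ increases from $-\infty$ to $\infty$ on $z>0$ and changes sign under $z\mapsto1/z$. Define $\zeta>0$ by $R=(1-1/\zeta)s(\zeta)$.

**Theorem 1.** *Assume (G) and consider the symmetric orbit. Let $z=\zeta$ for even $j$ and $z=1/\zeta$ for odd $j$, and write $s=s(z)$.*

*(a) As $j\to\infty$ through either parity,*
$$f_{3j+1}\to\frac{3z+1}{z(1+z+2s)},\qquad f_{3j+2}\to\frac{s-1}{z+1},\qquad f_{3j+3}\to\frac{z+1}{s+1}.\tag{5}$$
*The $e_n$ also converge to a cycle of period six. The cycle is the fixed point $f=1/\gamma$ exactly when $R=0$.*

*(b) The even solution with $\psi_0=1$ is positive. It satisfies $\psi(F_{3j+2})\to(1+z)/2$, and $|\ln\psi_i|\le C\ln(2+|i|)$ for all $i$.*

*(c) If $R=0$, then $\psi_i=\Psi(\theta_i)$, where $\Psi$ is a series of step functions with summable jumps on $\sigma\mathbb Z \pmod 1$. If $R\ne0$, the hull of $\psi$ has no one-sided limit at $\theta=\frac12$.*

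*Proof.* **The invariant.** By (2) and the three-term recursion for $y$, the difference $T_{22}-T_{11}$ for $T(-n,n)$ on the edge orbit is the $n$th partial sum of (4) with its last term halved. For the matrix $A_jB_j$ the same difference is $R_j=y_Bq_A-y_Aq_B$, and for $B_jA_j$ it is $-R_j$. Therefore
$$R_j\approx(-1)^jR.$$

Set $(\xi_{3j+1},\xi_{3j+2},\xi_{3j+3})=(\xi_B,\xi_A,\tau)$. Equation (3) yields
$$\xi_{n+1}+\xi_{n-2}\approx2\xi_n\xi_{n-1}.\tag{6}$$
The exact recursion conserves
$$I=(\xi_n-\xi_{n-1}\xi_{n+1})^2-(\xi_{n-1}^2-1)(\xi_{n+1}^2-1),$$
which is symmetric in its three arguments. At level $j$ it equals $R_j^2/4$. So $I\to R^2/4$.

**Bounds on the traces.** The squares of $L_j$, $L_jS_j$ and $L_jS_jL_j$ all occur in the chain. For $M\in SL(2,\mathbb R)$ we have $(M^2)_{12}=(\operatorname{tr}M)M_{12}$. Positivity of $y$ and its lower bound then give $\liminf\xi_n\ge0$.

For large $n$ it is impossible that
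$$\xi_{n-1}\ge2,\qquad \xi_n\ge2,\qquad \xi_{n-2}\le\xi_n\xi_{n-1}.$$
Indeed, (6) would propagate these inequalities and give $\xi_{k+1}\ge0.9\,\xi_k\xi_{k-1}$ for all $k\ge n$. Then $\ln\xi_k\ge cF_k$, contrary to Lemma 1.

Suppose now that $n$ is large and that $\xi_n\ge2$ exceeds all earlier terms. The exclusion just proved gives first $\xi_{n-1}<2$ and then $\xi_{n+1}<2$. The formula for $I$ then bounds $\xi_n$. Thus the sequence is bounded.

**The limit of the traces.** Any limit of shifts of $(\xi_n)$ is a bounded, nonnegative, two-sided exact solution of (6) with $I=R^2/4$. For such a solution,
$$2\xi_n\xi_{n-1}\ge\xi_{n+1},\qquad 2\xi_n\xi_{n+1}\ge\xi_{n-1}.$$
A zero term would force $I=-1$. So all terms are positive, and multiplying the inequalities gives $\xi_n\ge\frac12$.

The differences $D_n=\xi_{n+1}-\xi_{n-1}$ obey
$$D_{n+1}+D_{n-1}=(1+2\xi_n)D_n .$$
Thus $|D_n|$ is convex and bounded, hence constant. A nonzero constant would force $\xi_n\equiv\frac12$, which gives $D_n=0$. So the solution has period two.

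By (6) its two values are $(1+z)/2$ and $(1+1/z)/2$ for some $z>0$. Substitution gives $4I=(1-1/z)^2s^2$, which fixes the pair $\{z,1/z\}$. The original sequence therefore has at most two limit points and satisfies $D_n\to0$. Hence, along each parity of $j$,
$$\xi_A\to\frac{1+z}2,\qquad \xi_B,\ \tau\to\frac{1+1/z}2 .$$

**The cycle.** The positive ratio $r=y_B/y_A$ satisfies the identity
$$r(\xi_A^2-1)=\tau-\xi_A\xi_B+R_j/2.$$
If $z\neq1$, positivity of $r$ selects the sign $R_j\to(1-1/z)s$. This identifies $z$ as in the theorem and gives
$$r\to\frac{2s-z-1}{z(z+3)}=\frac{3z+1}{z(1+z+2s)}.$$
If $z=1$, equation (3) gives $r_{j+1}=(2+r_j)/(3+2r_j)+o(1)$. This map is a contraction, so $r\to1/\gamma$, in agreement with the same formula.

Finally,
$$f_{3j+1}\approx r,\qquad f_{3j+2}\approx\frac1{\xi_B+r\xi_A},\qquad f_{3j+3}\approx\frac{\xi_B+r\xi_A}{2\tau+r}.$$
Using $s^2-1=z(z+3)$ we obtain (5). The values of $\psi$ at $F_{3j+1},F_{3j+2},F_{3j+3}$ are $\approx\xi_B,\ \xi_A,\ \tau+R_j/2$. Hence $e_n=f_n\psi(F_{n+1})-\psi(F_n)$ converges too. For $z\ne1$ the limit of $f_{3j+2}$ changes under $z\mapsto1/z$, so the cycle is not a fixed point. This proves (a).

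**Part (b).** A positive solution exists at $E_{\min}$, and symmetrizing it gives $\psi$. By (5), the ratio of $y_A$ at successive levels is bounded above and below. Conjugation by $\operatorname{diag}(y_A^{1/2},y_A^{-1/2})$ makes the matrices of level $j$ bounded.

Any site $i>0$ is reached from 0 by at most four bonds of each level, in decreasing order of level. Hence $\|T(0,i)\|\le(2+i)^C$. Positivity gives $|p_i|\le C\psi_i$, so the lower bound on $\psi_i$ follows from $\det T=1$.

**Part (c).** If $R\ne0$, the two limits in (b) differ. The phases $\theta_{\pm F_n}$ tend to $\frac12$ and $\psi$ is even, so both limits are approached from both sides.

If $R=0$, put $u_j=q_A/y_A$. Then $q_B/y_B\approx u_j$, so $A_j$ and $B_j$ are $\approx$ polynomials in the same matrix $\begin{pmatrix}0&1\\u_j&0\end{pmatrix}$. By (3), $u_{j+1}\approx u_j$. Since $u_jy_A^2=\xi_A^2-1\to0$ and $y_A\to\infty$, we get $u_j\approx0$. Every bond of level $j$ therefore has matrix $\approx\begin{pmatrix}1&y\\0&1\end{pmatrix}$.

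Follow the path from 0 used in (b). An error made at level $l$ is amplified afterwards by only $\exp(o(\gamma^{3l}))$. So $(\psi,p)\approx(1,0)$ at every site of level $j$.

Two sites whose phases are as in (G) occupy the same position in bonds of the same type, at a level with $\gamma^{3j}\asymp N$. Their values of $\psi$ thus differ by $O(e^{-cN})$. Hence $\Psi$ is within $O(e^{-cN})$ of a step function $\Psi_N$ that jumps only at $n\sigma$, $|n|\le N$. The total variation of $\Psi_{N+1}-\Psi_N$ is $O(Ne^{-cN})$, which is summable. ∎

As $|R|\to\infty$ the six numbers in (5) tend to $\infty,0,\frac12,0,1,1$. So exactly one member of the cycle diverges, as seen in [1].

## V. Two-harmonic model and the one to two-hole transition

Now let
$$V(x)=\frac{k_1}{4\pi^2}\cos2\pi x+\frac{k_2}{16\pi^2}\cos4\pi x,$$
and put
$$\epsilon=(2\pi^2k_2)^{-1/3},\qquad \mu=\epsilon(k_1-k_2+2),\qquad \Lambda=1+\frac2{\sqrt3},\qquad \beta=\frac{\ln\Lambda}{3\ln\gamma}.$$

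We fix a small absolute constant $\eta$ and then take $\epsilon$ sufficiently small. Constants in $O(\cdot)$ are absolute, and those in $O_\eta(\cdot)$ may depend on $\eta$. Constants in $\asymp$ may depend on $k_2$.

**Theorem 2.** *For every sufficiently large $k_2$ there is a $k_c=k_2+O(1)$ such that the following hold in the window $|\mu|\le\eta$.*

*(a) For $k_1>k_c$, condition (G) holds and $E_{\min}\asymp k_1-k_c$.*

*(b) For $k_1<k_c$ there are exactly two holes. The new gap at $x=\frac12$ has width $\asymp(k_c-k_1)^{1/2}$, and $E_{\min}\asymp k_c-k_1$.*

*(c) For $k_1=k_c$ there is one hole, $E_{\min}=0$, and the Lyapunov exponent $\lambda$ of the cantorus is zero. On the symmetric orbit there is a zero mode with*
$$e^{-C|i|^\beta}\le\psi_i\le e^{-c|i|^\beta}\qquad(i\in\mathbb Z).$$

*(d) As $k_1\to k_c$ from either side, $\lambda\asymp\big|\ln|k_1-k_c|\big|^{\,1-1/\beta}$.*

The mechanism is as follows. The well is nearly quartic. A particle between unequal bonds feels a net force, is displaced, and becomes stiff. A particle between two $L$ bonds stays soft. Eliminating the stiff particles reproduces the same structure with much weaker couplings.

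### A. The nonlinear decimation

Write $x_i=\lfloor\theta_i\rfloor+\frac12+\epsilon w_i$. At a site with bond $X$ on its left and $Y$ on its right, the equilibrium equation is
$$G_Y(w_i,w_{i+1})-G_X(-w_i,-w_{i-1})=0.\tag{7}$$
Here $G_L=\frac12P(w)-\epsilon w'$ and $G_S=G_L-1$, with
$$P(w)=V'(\tfrac12+\epsilon w)+2\epsilon w=\mu w+w^3(1+O(\epsilon^2)).$$
With $e=\epsilon E$, the operator $\epsilon(H-E)$ is a sum of bond matrices
$$\begin{pmatrix}\alpha_Y(w,w')&-\kappa_Y(w,w')\\-\kappa_Y(w,w')&\alpha_Y(-w',-w)\end{pmatrix},$$
where $\alpha_Y=\partial_1G_Y-e/2$ and $\kappa_Y=\epsilon$.

More generally, consider functions $G_Y,\alpha_Y,\kappa_Y$ that depend on a parameter $m$. They are holomorphic for $|w|,|w'|<2$, $|m|\le\eta$, $|e|\le4\eta$, and real for real arguments. The function $G_Y$ does not depend on $e$. We require $\kappa_Y(w,w')=\kappa_Y(-w',-w)$, and $\kappa_Y=-\partial_2G_Y$ at $e=0$.

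Let $[1]$ denote any holomorphic function within $\omega$ of 1. We call these data a *system of accuracy $\omega$*, with couplings $c_L=a\le c_S=b$, if
$$\begin{aligned}
&P(w):=G_L(w,0)-G_L(-w,0)=mw[1]+w^3[1],\\
&G_L(w,0)-G_S(w,0)=[1],\qquad \kappa_Y=c_Y[1],\\
&\alpha_Y=\partial_1G_Y-\tfrac e2[1],\qquad |\partial_2\alpha_Y|\le\omega c_Y .
\end{aligned}$$
The first bracket depends only on $m$. The original chain is such a system, with $m=\mu$, $a=b=\epsilon$ and $\omega=O(\epsilon^2)$.

**Lemma 2.** *Let $\omega\le\eta$ and let $b$ be sufficiently small. For end values of modulus at most $3/2$, the interior equations of $LSL$ and $LSLSL$ have unique solutions near $(1,-1)$ and $(1,-1,1,-1)$. Their derivatives with respect to the end values are $O(a)$. The interior phonon matrices have diagonal entries $3+O(\eta)$.*

*Put $\tilde c_S=a^2b/9$ and $\tilde c_L=a^3b^2/81$. Elimination of the interior sites gives bond functions that satisfy, with a real $m_*=O(a)$,*
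$$\begin{aligned}
&\tilde P=(m-m_*)w\,(1+O(\eta))+w^3(1+O(\eta)),\\
&\tilde G_S(w,0)-\tilde G_L(w,0)=\tilde c_S(1+O(\eta)),\qquad \tilde\kappa_Y=\tilde c_Y(1+O(\eta)),\\
&\tilde\alpha_Y=\partial_1\tilde G_Y-\tfrac e2(1+O(\eta)),\qquad\partial_2\tilde\alpha_Y=O(\eta\tilde c_Y),\qquad\tilde\alpha_L-\tilde\alpha_S=O(\eta\tilde c_S).
\end{aligned}\tag{8}$$

*Let $\rho^3=\tilde G_S(0,0)-\tilde G_L(0,0)$ at $m=m_*$. The substitution*
$$w=-\rho\hat w,\quad m=m_*+\rho^2\hat m,\quad e=\rho^2\hat e,\quad \hat G=-\tilde G/\rho^3,\quad(\hat\alpha,\hat\kappa)=(\tilde\alpha,\tilde\kappa)/\rho^2$$
*produces a system of accuracy $\omega+O_\eta(b)$. Its couplings are*
$$\hat b=(a^2b/9)^{1/3}(1+O(\eta)),\qquad \hat a=\hat b\,(ab/9)(1+O(\eta)).$$

The proof is in the appendix. Since $\hat a\le\hat b\le b/2$, the accuracy stays $O_\eta(\epsilon)\le\eta$, and the lemma can be iterated indefinitely. The couplings at level $j$ obey
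$$\begin{pmatrix}\ln a_{j+1}\\ \ln b_{j+1}\end{pmatrix}=\begin{pmatrix}5/3&4/3\\2/3&1/3\end{pmatrix}\begin{pmatrix}\ln a_j\\ \ln b_j\end{pmatrix}+O(1).$$
This positive matrix has eigenvalues $1\pm2/\sqrt3$. With $\delta_j=\rho_0\cdots\rho_{j-1}$ we get, for $j\ge1$,
$$|\ln a_j|\asymp|\ln b_j|\asymp|\ln\delta_j|\asymp\Lambda^j\asymp F_{3j}^{\,\beta}.\tag{9}$$

The parameter $m_j$ is an affine function of $\mu$ with slope $\delta_j^{-2}$. The real intervals $|m_j|\le\eta$ are nested and shrink to a point $\mu_c=O(\epsilon)$. This defines $k_c$. At $\mu_c$ we have $m_j=O(a_j+\rho_j^2)$.

### B. The ground state follows the decimation

We claim that if $|m_j|\le\eta$, the rescaled ground state at level $j$ solves (7) and has $|w|\le3/2$.

*Level 0.* A ground state has $|V'(x_i)|=|x_{i+1}-2x_i+x_{i-1}|\le2$ and $V''(x_i)\ge-2$. Here
$$V'(\tfrac12+u)=\frac{\sin2\pi u}{2\pi}\,(k_1-k_2\cos2\pi u).$$
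The first inequality puts $x_i$ within $O(\epsilon)$ of a half-integer or within $O(1/k_2)$ of an integer. The second excludes the latter case. As $g$ is odd and monotone, it maps $(0,1)$ into $[0,1]$. So $w=O(1)$, and (7) improves this to $|w|\le3/2$.

*Induction.* At an $LS$ or $SL$ site, (7) reads $w^3=\pm1+O(\eta)$. These sites therefore take the values found in Lemma 2, and the remaining sites obey the eliminated equations. At the remaining sites $P(w)=O(a)$, so $w=O(\sqrt\eta)$. By (8), $|\tilde P(w)|\le\rho^3(1+O(\sqrt\eta))$. If $|\hat m|\le\eta$, this gives $|\hat w|\le3/2$, proving the claim.

At each level, $w$ is an odd nondecreasing function of the rescaled $t$, because both variables change sign at each step. The bond matrices of level $j$ sum to the Schur complement of $\epsilon(H-E)/\delta_j^2$ on the sites of that level, with $e=\epsilon E/\delta_j^2$.

### C. Proof of Theorem 2 away from $k_c$

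Let $J$ be the last level with $|m_J|\le\eta$. Eliminate once more, without rescaling, and put $\tilde m=m_J-m_*$. Then
$$|\tilde m|>\eta\rho^2\gg\rho^3,\qquad \mu-\mu_c\asymp\delta_J^2\,\tilde m .$$

By (8) and Cauchy's estimates, the equation at site $k$ of level $J+1$ is $\tilde P(w_k)=O(\rho^3)$. The first derivatives of the right side are also $O(\rho^3)$. The phonon matrix has off-diagonal entries $O(\rho^3)$ and diagonal entries
$$h_k=\tilde P'(w_k)-e(1+O(\eta))+O(\rho^3).$$
All eliminated blocks are uniformly positive. So $H-E$ is positive exactly when this matrix is, and
$$\epsilon E_{\min}/\delta_J^2=(1+O(\eta))\inf_k\tilde P'(w_k)+O(\rho^3),\tag{10}$$
provided that the infimum is at most $3\eta$. That proviso holds in both cases below.

*(a)* If $\tilde m>0$, then $\tilde P'\ge\tilde m/2\gg\rho^3$. The difference of two ground states with a common stretch of bonds solves a diagonally dominant linear equation on that stretch. It is therefore exponentially small in the middle. The eliminated positions are Lipschitz functions of the retained ones, so (G) follows.

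In particular $w$ is continuous and zero at $t=0$. The infimum in (10) is thus $\tilde m(1+O(\eta))$, which proves (a).

*(b)* If $\tilde m<0$, the inequality $h_k\ge0$ at $e=0$ forces $w_k^2\ge|\tilde m|/4$. So the odd function $w$ jumps at $t=0$.

The equation $\tilde P(w_k)=O(\rho^3)$ gives $\sup|w_k|=O(\sqrt{|\tilde m|/\eta})$. Between two $L$ bonds there is no force term, so there $\tilde P(w_k)/w_k=O_\eta(\rho^3)$. At those sites $w_k^2=|\tilde m|(1+O(\eta))$. By monotonicity, $|w|$ is no smaller at the other sites.

The new gap therefore has width $\asymp\delta_J|\tilde m|^{1/2}$, and the infimum in (10) is $2|\tilde m|(1+O(\eta))$. The argument of (a) now applies to ground states that share both their bonds and the signs of the $w_k$. So $g$ jumps only on the orbits of $0$ and $\frac12$.

*(d)* At $e=0$, each ratio of a diagonal entry to an adjacent coupling lies between a constant times $\eta/\rho$ and a constant times $1/\tilde c_L$. By (9), the logarithmic growth of solutions per bond is $\asymp\Lambda^J$. The bonds have length $\asymp\gamma^{3J}$, so $\lambda\asymp(\Lambda/\gamma^3)^J=(\Lambda^J)^{1-1/\beta}$. Also $|\ln|\mu-\mu_c||\asymp\Lambda^J$. This proves (d).

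### D. Proof of Theorem 2 at $k_c$

The decimation now continues forever. The ends of a bond of level $j$ lie within $O(\delta_j)$ of half-integers, and the interior positions are contractions of the end values. So for phases as in (G), $|g(\theta)-g(\theta')|=O(\delta_j)$ with $\gamma^{3j}\asymp N$. There is thus only one hole.

Take $E=0$. A bond of level $j$ has $y=\epsilon/(\delta_j^2\kappa_Y)\le\exp(C\Lambda^j)$. Any segment splits into at most eight bonds of each level. Hence
$$\|T(i,i+N)\|\le\exp(CN^\beta),\tag{11}$$
and $\lambda=0$.

On the symmetric orbit, let $\psi^{(K)}$ be even, equal to 1 at 0, and zero from $\pm F_{3K+2}$ outwards. Let it solve $H\psi=0$ at the sites in between, except at 0. It is nonnegative. Its residual at 0 is the diagonal entry of level $K$ in the original units, which is $O(\delta_K^2/\epsilon)$.

By Lemma 2, a value eliminated at level $j$ is at most $O(a_j)$ times the larger of the two end values. Therefore $\psi^{(K)}\le1$ everywhere, and $\psi^{(K)}_i=O(a_j)$ for $|i|\ge F_{3j+2}$.

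A limit as $K\to\infty$ solves $H\psi=0$ at all sites and is positive. It obeys the upper bound in (c) by (9), so $E_{\min}=0$. The lower bound follows from (11) and $|p_i|\le C\psi_i$. ∎

## VI. Degeneracy points near the transition

Let $k^{(J)}$ be the value of $k_1$ at which $m_J=\eta$. These values decrease to $k_c$, and $|\ln(k^{(J)}-k_c)|\asymp\Lambda^J$ for large $J$.

**Theorem 3.** *In the setting of Theorem 2, $R$ is continuous for $k_1>k_c$, and*
$$R(k^{(J)})=(-1)^{J+1}\frac{9}{a_Jb_J}\,(1+O(\eta)).$$
*Hence every interval $(k^{(J+1)},k^{(J)})$ contains a degeneracy point. Every cycle (5) occurs infinitely often as $k_1\downarrow k_c$.*

*Proof.* **Continuity.** Consider a closed parameter interval on which one level $J$ serves in Section V C. Diagonal dominance makes the positions, and hence $E_{\min}$, uniformly continuous in $k_1$. It also makes the constants in (G) uniform.

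A bound $\sup_i\|T(i,i+N)\|<e^{\delta N}$ for one fixed $N$ persists at nearby parameters. So (4) converges locally uniformly, and $R$ is continuous.

**A formula for $R$.** Take $k_1=k^{(J)}$ and $E=E_{\min}$, and use the eliminated system of Section V C on the edge orbit. Number its sites so that the central pair of bonds joins $-1,0,1$. Let $h_k$ be the diagonal entries and $c_k>0$ the coupling between $k$ and $k+1$.

Let $Y(k,l)$ be the determinant on the sites strictly between $k$ and $l$, divided by $c_k\cdots c_{l-1}$. Define
$$\Sigma_k=c_{-k-1}Y(-k,k+1)-c_kY(-k-1,k).$$
The analogue of (2) shows that $T_{22}-T_{11}$ between the sites $-k$ and $k$ equals
$$\Sigma_{k-1}+(\alpha^+-\alpha^-)Y(-k,k).$$
Here $\alpha^\pm$ are the contributions of the two outermost bonds to $h_{\pm k}$. The last term tends to zero by (G) and Lemma 1. Hence $R=\lim\Sigma_k$.

Put $\nu=ab/9$ and $\bar c=\tilde c_S=a\nu$, so that $\tilde c_L=\bar c\,\nu$. The central pair is $SL$ for odd $J$ and $LS$ for even $J$. Therefore
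$$\Sigma_0=\frac{c_{-1}}{c_0}-\frac{c_0}{c_{-1}}=(-1)^{J+1}\nu^{-1}(1+O(\eta)).$$

Let $v_k=c_{-k-1}/c_k$. Expanding the determinants in their end rows gives
$$\Sigma_k=v_k\big[h_kY(-k,k)-c_{k-1}Y(-k,k-1)\big]-v_k^{-1}\big[h_{-k}Y(-k,k)-c_{-k}Y(-k+1,k)\big].$$
The two brackets are positive and at most $h_{\pm k}Y(-k,k)$. Hence
$$|\Sigma_k-\Sigma_{k-1}|\le\big(|h_k-h_{-k}|+|v_k-1|h_k+|v_k^{-1}-1|h_{-k}\big)\,Y(-k,k).\tag{12}$$

**The remainder.** Since $\tilde m=\eta+O(a)$, all $w_k$ are $O(\bar c/\eta)$. By (8),
$$h_k=\tilde\alpha_L(w_k,0)+\tilde\alpha_L(-w_k,0)+O(\eta\bar c).$$
The first two terms form an even, bounded, holomorphic function of $w_k$. So all $h_k$ agree up to $O(\eta\bar c)$.

At $E_{\min}$ the matrix is not uniformly positive. It cannot be strictly diagonally dominant, and so $0<h_k=O(\bar c)$. Hadamard's inequality now gives
$$Y(-k,k)\le\frac{C^k\,\bar c^{\,2k-3}}{\nu\,(c_1\cdots c_{k-1})^2}.\tag{13}$$

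Let $\Delta_k=|w_k+w_{-k}|$. The sequences $w_k$ and $-w_{-k}$ solve the same equations for $k\ge2$. Diagonal dominance gives $\Delta_k\le(C/\eta)c_{k-1}\Delta_{k-1}$, and thus
$$\Delta_k\le C_\eta^k\,\bar c\,c_1\cdots c_{k-1}.$$
By (8) and Cauchy's estimates,
$$|v_k-1|\le C(\Delta_k+\Delta_{k+1}),\qquad |h_k-h_{-k}|\le C(c_{k-1}\Delta_{k-1}+\Delta_k+\Delta_{k+1}),$$
the first for $k\ge1$ and the second for $k\ge2$.

For $k=1$ we use $h_1-h_{-1}=O(\eta\bar c)$. Then (12) and (13) give $\Sigma_1-\Sigma_0=O(\eta/\nu)$.

For $k\ge2$ they give
$$|\Sigma_k-\Sigma_{k-1}|\le\frac{C_\eta^k}{\nu}\prod_{i=1}^{k-1}\frac{\bar c^{\,2}}{c_i}\le\frac{C_\eta^k\,(2a)^{k-1}}{\nu},$$
because $c_i\ge\bar c\,\nu/2$. These terms sum to $O_\eta(a/\nu)$, which is $O(\eta/\nu)$. This proves the formula for $R(k^{(J)})$.

The remaining statements follow from the intermediate value theorem and Theorem 1. ∎

## VII. Discussion

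For a hyperbolic cantorus with one hole, the bifurcation diagram of the lowest phonon is the single curve (5) composed with the real function $R$. The six branches meet when $R$ vanishes, and they cross when it changes sign. The alternation in Theorem 3 comes from the exchange of $L$ and $S$ at the gap from one level to the next. It provides a mechanism for repeated crossings near the hole transition, such as those reported in [1].

The constant $\Lambda=2.1547\ldots$ can be compared with Table IV of [1]. That table lists Lyapunov exponents at the transition for periods 34, 144, 610 and 2584. Multiplying each exponent by its period gives 13.11, 29.47, 64.77 and 140.83. The successive differences have ratios 2.159 and 2.154. Those data are for $k_2=4k_1$, outside the range of Theorem 2, so the agreement suggests universality but does not prove it. We have not compared $\Lambda$ with the numerical scaling results of [4].

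Three questions remain open here. Theorems 2 and 3 are proved only for large $k_2$. The cycles on the two-hole side are not determined. Finally, we do not prove that (G) holds for the standard model all the way down to the breakup of the invariant circle, nor the conjecture of [1] that degeneracy points accumulate there. Wherever (G) holds, Theorem 1 reduces that conjecture to a statement about the zeros of the series (4).

## Appendix: Decimation near the anti-integrable limit

Here we prove Lemma 2.

**Interior solution.** At an $LS$ site the left side of (7) is $w^3-1+O(\eta)$, and at an $SL$ site it is $w^3+1+O(\eta)$. Its derivative with respect to a neighbour is minus the connecting coupling times $[1]$. For small $b$, the contraction principle gives a unique holomorphic solution $w_1,w_2,\ldots$ near the stated values.

By Cauchy's estimates, the Jacobian and the interior phonon matrix have diagonal entries $3+O(\eta)$. Only $L$ bonds touch the ends, so the derivatives with respect to the end values are $O(a)$.

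**Forces and couplings.** Let $w,w'$ be the end values, and set $\tilde G_Y(w,w')=G_L(w,w_1)$. Both words are palindromes. By uniqueness, the force at the right end is $-\tilde G_Y(-w',-w)$, so the form (7) is preserved. Clearly $\tilde P=P+O(a)$.

The coefficient of $w$ in $\tilde P$ is $m[1]+O(a)$. By Rouché's theorem it has a single zero $m_*=O(a)$, which is real by conjugation symmetry. By the maximum principle, its quotient by $m-m_*$ is $[1]+O(a/\eta)$. The coefficient of $w^3$, understood as a function of $w$, is $[1]+O(a)$.

By Cramer's rule, $\tilde\kappa_Y$ is the product of the couplings along the word divided by the interior determinant. This gives $\tilde\kappa_Y=\tilde c_Y(1+O(\eta))$. At $e=0$ it equals $-\partial_2\tilde G_Y$.

The first two interior sites of $LSLSL$ solve the $LSL$ problem with right end $w_3=1+O(\eta)$. Hence
$$\tilde G_L(w,0)=\tilde G_S(w,w_3)=\tilde G_S(w,0)-\tilde c_S(1+O(\eta)).$$

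**Diagonal entries.** Let $\Gamma$ be the inverse of the interior phonon matrix. Then
$$\tilde\alpha_Y=\alpha_L(w,w_1)-\kappa_L(w,w_1)^2\,\Gamma_{11}.$$
At $e=0$ this equals $\partial_1\tilde G_Y$. The Schwarz lemma in $e$ gives
$$\tilde\alpha_Y=\partial_1\tilde G_Y-\tfrac e2\big([1]+O(a^2/\eta)\big).$$

Let $\pi_i$ be the product of the couplings from interior site $i$ to the right end. Then $\partial w_i/\partial w'=O(\pi_i)$ and $\Gamma_{1i}=O(\pi_1/\pi_i)$. The $w'$-derivatives of the matrix entries $(i,i)$ and $(i,i+1)$ are $O(\pi_i)$. This uses Cauchy's estimates and the bound $|\partial_2\alpha_Y|\le\omega c_Y$.

It follows that $\partial\Gamma_{11}/\partial w'=O(\pi_1)$. Since $a\pi_1=O(\tilde c_Y)$,
$$\partial_2\tilde\alpha_Y=O(\omega a\pi_1+a^2\pi_1)=O(\eta\tilde c_Y).$$
Eliminating the first two sites of $LSLSL$ before the others gives
$$\tilde\alpha_L(w,w')=\tilde\alpha_S(w,w_3)+O(\tilde c_S^{\,2})=\tilde\alpha_S(w,w')+O(\eta\tilde c_S).$$
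This completes (8).

**Rescaling.** Define $\hat a$ and $\hat b$ as the values of $\hat\kappa_L$ and $\hat\kappa_S$ at $\hat w=\hat w'=\hat m=\hat e=0$. Since $\rho^3=\tilde c_S(1+O(\eta))$, they have the stated sizes, and $\rho\le b$.

In each variable, the new domain is smaller than the old one by a factor $O(\rho)$. By Cauchy's estimates, $\hat G_L(\hat w,0)-\hat G_S(\hat w,0)$ and $\hat\kappa_Y/\hat c_Y$ equal $1+O(\rho)$. Also $\partial_2\hat\alpha_Y=O(\rho\,\hat c_Y)$. The other three brackets, two in $\hat P$ and one multiplying $\hat e$, have changed by $O_\eta(a)$. The new accuracy is therefore $\omega+O_\eta(b)$. ∎

## References

1. J. A. Ketoja and I. I. Satija, Physica D **104**, 239 (1997); arXiv:chao-dyn/9604019.
2. J. A. Ketoja and I. I. Satija, *Hidden dimer in the Frenkel-Kontorova model*, arXiv:cond-mat/9802149.
3. S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
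4. C. Baesens and R. S. MacKay, Physica D **69**, 59 (1993); **71**, 372 (1994).
5. L. Wang, *Jacobi fields and Denjoy dynamics on Aubry–Mather sets*, arXiv:2612.10294.
6. R. S. MacKay, Physica D **50**, 71 (1991); N. R. Catarino and R. S. MacKay, arXiv:cond-mat/0501221.
7. O. V. Zhirov, G. Casati and D. L. Shepelyansky, arXiv:cond-mat/0107131.
8. M. Kohmoto, L. P. Kadanoff and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983); S. Ostlund et al., ibid. **50**, 1873 (1983).
9. A. Sütő, Commun. Math. Phys. **111**, 409 (1987).
10. D. Damanik and A. Gorodetski, Nonlinearity **22**, 123 (2009).
11. J. Graczyk, L. B. Jonker, G. Świątek, F. M. Tangerman and J. J. P. Veerman, Commun. Math. Phys. **173**, 599 (1995).
12. R. S. MacKay, J. Phys. A **20**, L559 (1987).
13. D. Damanik and D. Lenz, Duke Math. J. **133**, 95 (2006).
14. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
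15. D. Lenz, Commun. Math. Phys. **227**, 119 (2002); R. Johnson, J. Differential Equations **61**, 54 (1986).
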